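# Sharp GMRES bounds for a diagonalization-based preconditioner for parabolic optimal control problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $\epsilon$-circulant rotated block diagonal preconditioner of Hon, Fung, and Lin for the all-at-once system of parabolic optimal control. Their convergence theorem requires $\epsilon=\mathcal O(\sqrt\tau)$, where $\tau$ is the time step, and gives a GMRES convergence factor above $\sqrt2/2$. We prove that, for a given parabolic equation, a single factor below one serves all $\epsilon\in[-1,1]$, all meshes, and all regularization parameters. As $\epsilon\to0$, with no relation to $\tau$, the factor can be taken arbitrarily close to $\sqrt2-1$, and this value is optimal. In the Euclidean norm the bound has a prefactor of order $1+|\epsilon|/\sqrt\tau$. We show that this prefactor is unavoidable, and that it disappears when two time levels are reweighted in the GMRES inner product.

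## 1. Introduction

Diagonalization-based parallel-in-time methods replace the Toeplitz matrix of a time-stepping scheme by an $\epsilon$-circulant matrix. A small $\epsilon$ improves the approximation, but the diagonalizing transformation then has a condition number of about $1/|\epsilon|$. It is therefore important to know how large $\epsilon$ may be.

We consider the minimization of $\frac12\|y-g\|_{L^2}^2+\frac\gamma2\|u\|_{L^2}^2$ subject to
$$y_t-\nabla\cdot(a\nabla y)=f+u,\qquad 0<t\le T,$$
with given initial values and homogeneous Dirichlet conditions. As in [8], the backward Euler method with step $\tau=T/(n+1)$ and a scaling of the state turn the optimality system into
$$\mathcal A\mathbf x=\mathbf b,\qquad 
\mathcal A=\begin{bmatrix}\alpha I_n\otimes M_m&\mathcal T^\top\\-\mathcal T&\alpha I_n\otimes M_m\end{bmatrix},\qquad \alpha=\frac{\tau}{\sqrt\gamma}.$$
Here $\mathcal T=(I_n-S)\otimes M_m+\tau I_n\otimes K_m$, and $S$ is the $n\times n$ lower shift matrix. We assume that:

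1. the mass matrix $M_m$ is symmetric positive definite, with $\kappa_2(M_m)\le c_0$;
2. the stiffness matrix $K_m$ is symmetric positive semidefinite.

Starting from the rotated block diagonal preconditioner of Bai and Lu [1], Hon, Fung, and Lin [8] introduced
$$\mathcal P_\epsilon=\begin{bmatrix}\mathcal C_\epsilon^\top+\alpha I_n\otimes M_m&\\&\mathcal C_\epsilon+\alpha I_n\otimes M_m\end{bmatrix}\mathcal G,\qquad
\mathcal G=\frac12\begin{bmatrix}I&I\\-I&I\end{bmatrix},$$
where $\mathcal C_\epsilon=\mathcal T-\epsilon\,\mathbf e_1\mathbf e_n^\top\otimes M_m$. Let $\mathbf r_k=\mathcal P_\epsilon^{-1}(\mathbf b-\mathcal A\mathbf x_k)$ be the $k$-th GMRES residual. Their main theorem states that, for $\eta\in(0,1)$,
$$\|\mathbf r_k\|_2\le\sqrt{c_0}\left(\frac{\sqrt{2+8\eta-\eta^2}}{2+\eta}\right)^k\|\mathbf r_0\|_2
\quad\text{if}\quad 0<\epsilon\le\frac{\eta\sqrt\tau}{\eta\sqrt\tau+2\sqrt T}.\tag{1.1}$$

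The condition $\epsilon=\mathcal O(\sqrt\tau)$ goes back to the work of Lin and Ng [10] on initial value problems. Both papers use Elman's estimate. The refinement of that estimate in [2] would lower the limiting factor in (1.1) from $\sqrt2/2$ to $2\sin(\pi/14)\approx0.445$, under the same condition on $\epsilon$. The Schur complement methods [11, 13] for the Crank–Nicolson scheme also tie $\epsilon$ to $\tau$; see the comparison in [8].

Results for fixed $\epsilon$ are known in two related settings. Wu, Zhou, and Zhou [14] treat a stationary iteration for initial value problems with $0<\epsilon<1/2$. Bouillon, Samaey, and Meerbergen [3] compute the preconditioned eigenvalues for a different optimal control preconditioner with $\epsilon=\pm1$. They find a uniform cluster for $\epsilon=-1$, and a deterioration for $\epsilon=1$ when $T$ is small. We know of no GMRES bound for $\mathcal P_\epsilon$ that is uniform in the mesh and in $\gamma$ beyond the range $\epsilon=\mathcal O(\sqrt\tau)$.

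Our results involve one parameter and one norm. Let $\mu_1\le\dots\le\mu_m$ be the eigenvalues of $M_m^{-1}K_m$, and put $\epsilon_+=\max\{\epsilon,0\}$ and
$$\Lambda=\frac1{1-\epsilon_+(1+\alpha+\tau\mu_1)^{-n}}.$$
Bernoulli's inequality and $n\tau\ge T/2$ give
$$1\le\Lambda\le\min\left\{\frac1{1-\epsilon_+},\ 1+\frac{2}{T(\mu_1+\gamma^{-1/2})}\right\}.\tag{1.2}$$
Thus $\Lambda\le2$ whenever $\epsilon\le1/2$. Moreover, $\Lambda$ is bounded on the whole range $[-1,1]$ if $T$ is fixed and $\mu_1$ is bounded away from zero. This holds for standard discretizations of a uniformly elliptic Dirichlet problem.

For $\mathbf r\in\mathbb R^{2mn}$, let $\mathbf r^{(j)}\in\mathbb R^{2m}$ collect the entries at time level $j$, and define
$$\|\mathbf r\|_\star^2=\|\mathbf r\|_2^2+\epsilon^2\ell\left(\|\mathbf r^{(1)}\|_2^2+\|\mathbf r^{(n)}\|_2^2\right),\qquad \ell=\min\left\{n,\frac1{2\alpha}\right\}.$$
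Then
$$\|\mathbf r\|_2\le\|\mathbf r\|_\star\le(1+|\epsilon|\sqrt{2n})\,\|\mathbf r\|_2.\tag{1.3}$$

Throughout, $C$ and $c$ denote positive absolute constants, and $\rho_0=\sqrt2-1$. GMRES is unrestarted. We prove the following.

- **The whole range.** For every $\epsilon\in[-1,1]$,
$$\|\mathbf r_k\|_2\le C\sqrt{c_0}\,\Lambda\,e^{-ck\Lambda^{-2/3}}\|\mathbf r_0\|_\star .$$
The exponent $2/3$ is optimal.
- **The optimal factor.** For each $\rho>\rho_0$, the factor $\rho$ is valid for all $|\epsilon|\le\epsilon_0(\rho)$, where $\epsilon_0(\rho)>0$ does not depend on $\tau$. No factor below $\rho_0$ is valid for any $\epsilon$.
- **The role of $\sqrt\tau$.** A bound with a uniform constant and the Euclidean norm on both sides holds if and only if $\epsilon=\mathcal O(\sqrt\tau)$. For GMRES in the $\star$ inner product, no such restriction is needed.

Section 2 establishes the upper bounds and describes the weighted method. Section 3 proves the lower bounds, and Section 4 concludes.

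## 2. Main Result

We first decouple the spatial modes. Let $J$ be the $n\times n$ reversal matrix. For $\mu\ge0$, set
$$t=1+\tau\mu+\alpha,\qquad s=t-2\alpha,\qquad \beta=s/t,\qquad q=t^{-n},$$
$$L=tI-S,\qquad L'=sI-S,\qquad L_\epsilon=L-\epsilon\mathbf e_1\mathbf e_n^\top,\qquad \mathbf u=L^{-1}\mathbf e_1=(t^{-1},\dots,t^{-n})^\top,$$
$$F=L^{-1}L'J=J-2\alpha L^{-1}J.$$
Every Toeplitz matrix $X$ satisfies $JX^\top=XJ$, so $F$ is real symmetric. This use of $J$ is familiar from [12]. Direct computation gives
$$F\mathbf e_1=\beta\mathbf e_n,\qquad F\mathbf e_n=\mathbf e_1-2\alpha\mathbf u,\qquad \|\mathbf u\|_2^2=\frac{1-q^2}{t^2-1}\le\ell.\tag{2.1}$$

As in [8, 10], $L^{-1}L_\epsilon=I-\epsilon\mathbf u\mathbf e_n^\top$ is a rank-one modification of the identity. It is invertible because $\epsilon q<1$. Define
$$Z_0=I+iF,\qquad Z_\epsilon=L_\epsilon^{-1}(L+iL'J)=(I+c_\epsilon\mathbf u\mathbf e_n^\top)Z_0,\qquad c_\epsilon=\frac{\epsilon}{1-\epsilon q}.\tag{2.2}$$
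For $\mathbf z\in\mathbb C^n$, write $\Pi\mathbf z=(z_1,z_n)^\top$ and $\|\mathbf z\|_\star^2=\|\mathbf z\|_2^2+\epsilon^2\ell\|\Pi\mathbf z\|_2^2$.

**Lemma 2.1.** *There is a real-linear bijection $\mathbf r\mapsto(\mathbf z_1,\dots,\mathbf z_m)\in(\mathbb C^n)^m$ under which $\mathcal P_\epsilon^{-1}\mathcal A$ acts on $\mathbf z_l$ as the matrix $Z_\epsilon(\mu_l)$. For both $\|\cdot\|=\|\cdot\|_2$ and $\|\cdot\|=\|\cdot\|_\star$,*
$$\|(I_{2n}\otimes M_m^{1/2})\mathbf r\|^2=\sum_l\|\mathbf z_l\|^2 .$$
*In particular, every real polynomial $p$ satisfies*
$$\|p(\mathcal P_\epsilon^{-1}\mathcal A)\|_\star\le\sqrt{c_0}\,\max_l\|p(Z_\epsilon(\mu_l))\|_\star .$$

*Proof.* Let $\boldsymbol\varphi_l$ be $M_m$-orthonormal eigenvectors of $M_m^{-1}K_m$. Expand
$$\sqrt2\,\mathcal G\mathbf r=\sum_l\begin{bmatrix}\mathbf v_l\otimes\boldsymbol\varphi_l\\ \mathbf w_l\otimes\boldsymbol\varphi_l\end{bmatrix},\qquad\text{and set}\quad \mathbf z_l=\mathbf w_l+iJ\mathbf v_l .$$
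The matrix $\sqrt2\,\mathcal G$ is orthogonal and mixes neither time levels nor modes, which gives the norm identities.

In each mode, $\mathcal G\mathcal P_\epsilon^{-1}\mathcal A\mathcal G^{-1}$ maps $(\mathbf v,\mathbf w)$ to the solution $(\mathbf v',\mathbf w')$ of
$$L_\epsilon^\top\mathbf v'=L^\top\mathbf v+L'^\top\mathbf w,\qquad L_\epsilon\mathbf w'=L\mathbf w-L'\mathbf v .$$
Adding $iJ$ times the first equation to the second yields $L_\epsilon\mathbf z'=(L+iL'J)\mathbf z$. ∎

If only $\mathbf z_l$ is nonzero, both norms of $\mathbf r$ equal those of $\mathbf z_l$ times $\|\boldsymbol\varphi_l\|_2$. This will be used for the lower bounds.

Let $\mathbf p_1,\dots,\mathbf p_n$ be real orthonormal eigenvectors of $F$, with eigenvalues $f_j$, and put
$$\nu_j=(\mathbf e_n^\top\mathbf p_j)(\mathbf u^\top\mathbf p_j),\qquad\text{so that}\quad \sum_j\nu_j=q.$$
The Cauchy–Schwarz inequality bounds $\sum_j|\nu_j|$ by $\|\mathbf u\|_2$, which can be as large as $\sqrt n$. The next theorem removes this loss and is the key to the analysis. Its first assertion is known from [1, 8].

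**Theorem 2.2.** *We have $|f_j|<1$ for all $j$, and $\sum_j|\nu_j|\le1$.*

*Proof.* Since $F^2=FF^\top=L^{-1}L'L'^\top L^{-\top}$, expansion gives
$$L(I-F^2)L^\top=2\alpha\left(2(1+\tau\mu)I-S-S^\top\right)\succ0,$$
$$L(\beta I-F^2)L^\top=(1-\beta)\,\operatorname{diag}(ts,\ ts-1,\dots,ts-1).\tag{2.3}$$
The first identity shows that $|f_j|<1$.

If $n=1$ or $t\ge\sqrt2$, then $\sum_j|\nu_j|\le\|\mathbf u\|_2\le1$. So assume $n\ge2$ and $t<\sqrt2$. Since $\alpha\le t-1$, we have $s\ge2-t>0$ and $0<\beta<1$.

Put $w_j=t(\mathbf e_1^\top\mathbf p_j)(\mathbf u^\top\mathbf p_j)$. From (2.1),
$$w_j=\frac{t\,(\mathbf e_1^\top\mathbf p_j)^2}{2\alpha\beta}(\beta-f_j^2),\qquad \nu_j=\frac{f_jw_j}{s},\qquad \sum_jw_j=t\,\mathbf e_1^\top\mathbf u=1.$$
Using (2.1) again, together with $2\alpha t=t^2-ts$, we find
$$\sum_jw_jf_j^2=t\,\mathbf e_1^\top F^2\mathbf u=\beta\left(1-2\alpha t\|\mathbf u\|_2^2\right)=\beta q^2-\beta(1-ts)\|\mathbf u\|_2^2.\tag{2.4}$$

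*Case $ts\ge1$.* By (2.3), $f_j^2\le\beta$ for all $j$. Hence $w_j\ge0$, and
$$\sum_j|\nu_j|\le\sqrt\beta/s=(ts)^{-1/2}\le1.$$

*Case $ts<1$.* By (2.3) and Sylvester's law of inertia, we can order the eigenvalues so that $f_1^2<\beta<f_j^2$ for $j\ge2$. Then $w_j\le0$ for $j\ge2$, and $w_1=1+\sum_{j\ge2}|w_j|$. Since $|\det F|=\beta^n$ and $\beta<t^{-2}$,
$$|f_1|\le\beta^{(n+1)/2}\le\beta t^{1-n}=sq\le\sqrt\beta\,q .$$
It follows from (2.4) that
$$\sum_{j\ge2}|w_j|(f_j^2-f_1^2)=f_1^2-\sum_jw_jf_j^2\le\beta(1-ts)\|\mathbf u\|_2^2 .$$
For $j\ge2$ we also have $|f_j|-|f_1|\ge\sqrt\beta(1-q)$. Therefore
$$\sum_j|\nu_j|=\frac{|f_1|}s+\frac1s\sum_{j\ge2}|w_j|\left(|f_j|+|f_1|\right)\le q+\frac{(1-ts)(1+q)}{\sqrt{ts}\,(t^2-1)}.$$
Now $1-ts\le1-t(2-t)=(t-1)^2$, so $\sqrt{ts}>3/4>(t^2+1)/(t+1)^2$. Together with $q\le t^{-2}$, this gives
$$\frac{1-ts}{\sqrt{ts}\,(t^2-1)}\le\frac{t^2-1}{t^2+1}\le\frac{1-q}{1+q}.$$
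Hence $\sum_j|\nu_j|\le q+(1-q)=1$. ∎

The matrix $Z_0$ is thus normal, and its eigenvalues $\sigma_j=1+if_j$ lie on the segment $\Sigma=[1-i,1+i]$. For $\lambda\notin\Sigma$, define $d=\operatorname{dist}(\lambda,\Sigma)$, $R=(\lambda I-Z_0)^{-1}$, and
$$\phi(\lambda)=\lambda\,\mathbf e_n^\top R\mathbf u=\sum_j\nu_j\frac{\lambda}{\lambda-\sigma_j}=q+\sum_j\nu_j\frac{\sigma_j}{\lambda-\sigma_j}.\tag{2.5}$$

**Lemma 2.3.** *Let $|\epsilon|\le1$. A point $\lambda\notin\Sigma$ is an eigenvalue of $Z_\epsilon$ if and only if $\epsilon\phi(\lambda)=1$. At all other points $\lambda\notin\Sigma$,*
$$\|(\lambda I-Z_\epsilon)^{-1}\|_\star\le\varrho+\frac{3\varrho^2}{|1-\epsilon\phi(\lambda)|},\qquad \varrho=\frac1d\left(1+\frac{\sqrt2|\epsilon|}{d}\right).$$

*Proof.* We have $1-c_\epsilon\mathbf e_n^\top Z_0R\mathbf u=(1-\epsilon\phi)/(1-\epsilon q)$. The determinant formula for rank-one updates gives the first assertion, and the Sherman–Morrison formula gives
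$$(\lambda I-Z_\epsilon)^{-1}=R+\frac{R\,(\epsilon\mathbf u\mathbf e_n^\top Z_0)\,R}{1-\epsilon\phi(\lambda)}.$$
It suffices to show that $\|R\|_\star\le\varrho$ and $\|\epsilon\mathbf u\mathbf e_n^\top Z_0\|_\star\le3$. Write $\vartheta=|\epsilon|\sqrt\ell$, and recall that $2\alpha\ell\le1$.

Let $\mathbf y=R\mathbf z$, so that $\|\mathbf y\|_2\le\|\mathbf z\|_2/d$. If $J_2$ is the $2\times2$ reversal matrix, then
$$\left((\lambda-1)I-iJ_2\right)\Pi\mathbf y=\Pi\mathbf z-2i\alpha\,\Pi L^{-1}J\mathbf y .$$
The inverse of the matrix on the left has norm at most $1/d$. The rows of $\Pi L^{-1}$ are $\mathbf e_1^\top/t$ and $(J\mathbf u)^\top$, so $\|\Pi L^{-1}\|_2\le\sqrt{2\ell}$. Hence
$$\vartheta\|\Pi\mathbf y\|_2\le\frac{\vartheta\|\Pi\mathbf z\|_2}{d}+\frac{\sqrt2|\epsilon|\,\|\mathbf z\|_2}{d^2},$$
and $\|R\|_\star\le\varrho$ follows.

Next, $\|\epsilon\mathbf u\|_\star\le\sqrt3\,\vartheta$. For any $\mathbf y$, (2.1) gives $\mathbf e_n^\top Z_0\mathbf y=y_n+iy_1-2i\alpha\mathbf u^\top\mathbf y$, and therefore
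$$\vartheta|\mathbf e_n^\top Z_0\mathbf y|\le\sqrt2\,\vartheta\|\Pi\mathbf y\|_2+\|\mathbf y\|_2\le\sqrt3\,\|\mathbf y\|_\star .$$
Multiplying the last two estimates gives the bound $3$. ∎

For $\delta>0$, consider the compact convex set
$$\Omega_\delta=\left\{\lambda:\ \operatorname{dist}(\lambda,\Sigma)\le\delta,\quad \operatorname{Re}\lambda\ge\tfrac14,\quad |\operatorname{Im}\lambda|\le\operatorname{Re}\lambda+3\right\}.$$
It contains $\Sigma$ in its interior and does not contain the origin.

**Lemma 2.4.** *Let $|\epsilon|\le1$, $\mu\ge\mu_1$, $\delta>0$, and $\delta\ge3|\epsilon|\Lambda$. At each $\lambda\in\partial\Omega_\delta$, at least one of the following holds:*

*(i) $d=\delta$ and $|1-\epsilon\phi(\lambda)|\ge1/(2\Lambda)$;*

*(ii) $d\ge3/4$ and $|1-\epsilon\phi(\lambda)|\ge1/(600d^2)$.*

*Moreover, all eigenvalues of $Z_\epsilon$ lie in the interior of $\Omega_\delta$.*

*Proof.* If $d=\delta$, then (2.5) and Theorem 2.2 give
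$$|1-\epsilon\phi|\ge\frac1\Lambda-\frac{\sqrt2|\epsilon|}\delta\ge\frac1{2\Lambda}.$$

Otherwise $\lambda=x+iy$ lies on one of the three lines in the definition of $\Omega_\delta$. The estimates below hold for all $f\in[-1,1]$, so by conjugation we may assume $y\ge0$. For real $A$ and $\sigma=1+if$, put
$$D=|\lambda-\sigma|^2,\qquad h=\operatorname{Re}\frac{(1-iA)\lambda}{\lambda-\sigma}.$$
The $\nu_j$ are real. Taking the real part of $(1-iA)(1-\epsilon\phi)$ and using Theorem 2.2, we obtain
$$\sqrt{1+A^2}\;|1-\epsilon\phi|\ge1-\max_{|f|\le1}|h|.\tag{2.6}$$
Expansion gives
$$\begin{aligned}
D(1-h)&=1+f^2-x-yf+A(y-xf),\\
D(1+h)&=1+f^2+2x^2+2y^2-3x-3yf-A(y-xf).
\end{aligned}$$

On the line $y=x+3$ with $x\ge\frac14$, choose $A=x+1$. Since $3\le y-xf\le2x+3$,
$$D(1-h)\ge x+1,\qquad D(1+h)\ge2x^2+x+7\ge x+1 .$$
Also $D\le(x-1)^2+(x+4)^2\le17(x+1)^2$. Thus (2.6) gives $|1-\epsilon\phi|\ge1/(25(x+1)^2)$. Here $d\ge x+2$.

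On the line $x=\frac14$ with $0\le y\le\frac{13}4$, choose $A=y/4$. Minimizing over $y$ gives
$$D(1-h)=\tfrac34+f^2-\tfrac{17}{16}yf+\tfrac14y^2\ge\tfrac34-\tfrac{33}{256}f^2\ge\tfrac18,$$
$$D(1+h)=\tfrac38+f^2-\tfrac{47}{16}yf+\tfrac74y^2\ge\tfrac38-\tfrac{417}{1792}f^2\ge\tfrac18 .$$
Since $D<19$ and $\sqrt{1+A^2}<1.3$, (2.6) gives $|1-\epsilon\phi|\ge1/200$. Here $d\ge3/4$. So (ii) holds on both lines.

The same estimates apply to every $\epsilon'$ between $0$ and $\epsilon$. By Lemma 2.3, no eigenvalue of $Z_{\epsilon'}$ lies on $\partial\Omega_\delta$. The eigenvalues depend continuously on $\epsilon'$ and start in $\Sigma$, so they remain in the interior. ∎

Let $g_E$ denote the Green function of the exterior of a compact set $E$, with pole at infinity. Define $\rho_\delta=\exp(-g_{\Omega_\delta}(0))<1$.

**Lemma 2.5.** *For every $\delta>0$,*
$$\rho_\delta\le\min\left\{\rho_0e^{\sqrt{2\delta}},\ \exp\left(-c(1+\delta)^{-2/3}\right)\right\}.$$
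*For every $k$, there is a real polynomial $p$ of degree at most $k$ with $p(0)=1$ and $\max_{\Omega_\delta}|p|\le4\rho_\delta^k$.*

*Proof.* We have $\cosh g_\Sigma(\lambda)=\frac12(|\lambda-1-i|+|\lambda-1+i|)$. Hence $e^{-g_\Sigma(0)}=\rho_0$, and $g_\Sigma\le\operatorname{arccosh}(1+\delta)\le\sqrt{2\delta}$ on $\Omega_\delta$. The maximum principle gives $g_{\Omega_\delta}(0)\ge g_\Sigma(0)-\sqrt{2\delta}$, which is the first bound.

Next, $\Omega_\delta$ lies in the square $Q$ with diagonal $[-3,2+2\delta]$. The exterior angle at the vertex $-3$ is $3\pi/2$, so the Schwarz–Christoffel formula and scaling give $g_Q(-4)\ge c(1+\delta)^{-2/3}$. Harnack's inequality in the half-plane $\operatorname{Re}\lambda<\frac14$ yields
$$17\,g_{\Omega_\delta}(0)\ge g_{\Omega_\delta}(-4)\ge g_Q(-4),$$
which is the second bound.

For the polynomial we follow [2]. Let $\Phi$ be the normalized conformal map from the exterior of $\Omega_\delta$ onto the exterior of the unit disk, and let $P_k$ be the $k$-th Faber polynomial. It is real by symmetry. For a convex set, $|P_k-\Phi^k|\le1$ on the closed exterior [9]. Thus $|P_k|\le2$ on $\Omega_\delta$ and $|P_k(0)|\ge\rho_\delta^{-k}-1$. Take $p=P_k/P_k(0)$ if $\rho_\delta^k\le\frac12$, and $p=1$ otherwise. ∎

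We can now prove the main theorem. By *weighted GMRES* we mean GMRES in the inner product that induces $\|\cdot\|_\star$.

**Theorem 2.6.** *Let $\epsilon\in[-1,1]$, and let $\delta>0$ satisfy $\delta\ge3|\epsilon|\Lambda$. Put*
$$B_k=C\sqrt{c_0}\,(\delta+\delta^{-2})\,\rho_\delta^k .$$
*For every initial guess and every $k\ge0$, standard GMRES applied to $\mathcal P_\epsilon^{-1}\mathcal A\mathbf x=\mathcal P_\epsilon^{-1}\mathbf b$ satisfies*
$$\|\mathbf r_k\|_2\le B_k\|\mathbf r_0\|_\star\le B_k\,(1+|\epsilon|\sqrt{2n})\,\|\mathbf r_0\|_2,\tag{2.7}$$
*and weighted GMRES satisfies*
$$\|\mathbf r_k\|_\star\le B_k\|\mathbf r_0\|_\star.\tag{2.8}$$

*Proof.* Fix a mode. In both cases of Lemma 2.4 we have $\varrho\le3/d$. By Lemma 2.3, on $\partial\Omega_\delta$,
$$\|(\lambda I-Z_\epsilon)^{-1}\|_\star\le C\left(1+\delta^{-1}+\Lambda\delta^{-2}\right).$$
Here $\Lambda\le2+\delta$, because $\Lambda\le2$ if $\epsilon\le\frac12$ and $\Lambda\le\delta$ otherwise. By convexity, $\partial\Omega_\delta$ has length at most $4+2\pi\delta$.

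Take $p$ from Lemma 2.5. Since $\partial\Omega_\delta$ encloses the spectrum, Cauchy's formula gives
$$\|p(Z_\epsilon)\|_\star=\left\|\frac1{2\pi i}\oint_{\partial\Omega_\delta}p(\lambda)(\lambda I-Z_\epsilon)^{-1}\,d\lambda\right\|_\star\le C(\delta+\delta^{-2})\rho_\delta^k .$$
The polynomial is the same for all modes. Lemma 2.1 therefore gives $\|p(\mathcal P_\epsilon^{-1}\mathcal A)\mathbf r_0\|_\star\le B_k\|\mathbf r_0\|_\star$. Both claims now follow from the minimization property of GMRES and (1.3). ∎

**Corollary 2.7.** *The bounds (2.7) and (2.8) hold with*

*(i) $B_k=C\sqrt{c_0}\,\Lambda\exp(-ck\Lambda^{-2/3})$, for every $\epsilon\in[-1,1]$;*

*(ii) $B_k=C\sqrt{c_0}\,k^4\big(\rho_0e^{4\sqrt{|\epsilon|}}\big)^k$, for $k\ge1$, whenever $\Lambda\le2$, and in particular for $-1\le\epsilon\le\frac12$.*

*Proof.* Take $\delta=3\Lambda$ for (i) and $\delta=6|\epsilon|+k^{-2}$ for (ii), and apply Lemma 2.5. ∎

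**Remark 2.8.** By (1.2), part (i) gives one convergence factor for all $\epsilon\in[-1,1]$, all meshes, and all $\gamma$, once $T\mu_1$ is bounded away from zero. For $\epsilon\le\frac12$, no condition on $T$ or $\mu_1$ is needed.

In the range of (1.1), the quantity $\epsilon\sqrt n$ is bounded. There, part (ii) gives $\|\mathbf r_k\|_2\le C_\rho\sqrt{c_0}\,\rho^k\|\mathbf r_0\|_2$ for any $\rho>\sqrt2-1$ and all sufficiently large $n$.

**Remark 2.9.** Suppose that $\|\mathbf r_0^{(1)}\|_2^2+\|\mathbf r_0^{(n)}\|_2^2\le\Theta\|\mathbf r_0\|_2^2/n$. Then $\|\mathbf r_0\|_\star\le\sqrt{1+\Theta}\,\|\mathbf r_0\|_2$. So standard GMRES also obeys a mesh-independent bound for fixed $\epsilon$, unless the initial residual concentrates on the first or last time level.

### 2.1. Implementation

The preconditioner is applied as in [8], with a complex $n$-th root of $\epsilon$ when $\epsilon<0$. For $n\ge2$, let $\mathcal D$ be the diagonal matrix that multiplies the first and last time levels by $\sqrt{1+\epsilon^2\ell}$ and leaves the others unchanged. Weighted GMRES is standard GMRES applied to
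$$(\mathcal D\mathcal P_\epsilon^{-1}\mathcal A\mathcal D^{-1})(\mathcal D\mathbf x)=\mathcal D\mathcal P_\epsilon^{-1}\mathbf b .$$
The extra cost is $\mathcal O(m)$ operations per iteration.

The weighted residual also controls the error. We have $Z_\epsilon^{-1}=Z_0^{-1}(I-\epsilon\mathbf u\mathbf e_n^\top)$. The proof of Lemma 2.3 gives $\|Z_0^{-1}\|_\star\le1+\sqrt2$ and $\|\epsilon\mathbf u\mathbf e_n^\top\|_\star\le\sqrt3$. Hence
$$\|\mathbf x-\mathbf x_k\|_\star\le7\sqrt{c_0}\,\|\mathbf r_k\|_\star .$$

## 3. Sharpness

We first show that both the factor $\sqrt2-1$ and the prefactor in (2.7) are needed. The examples work for any spatial discretization. Every vector $\mathbf r_0$ is the residual of some initial guess.

**Theorem 3.1.** *Let $\mu>0$ be an eigenvalue of $M_m^{-1}K_m$, and choose $\gamma=\mu^{-2}$, so that $\alpha=\tau\mu$. Let $k\ge1$ satisfy $60k\le\alpha n$ and $\alpha k\le10^{-3}$. For every $\epsilon\in[-1,1]$ and for either version of GMRES:*

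*(i) some $\mathbf r_0\neq0$ gives $\|\mathbf r_k\|_2\ge c\rho_0^k\|\mathbf r_0\|_\star$;*

*(ii) some $\mathbf r_0\neq0$ gives $\|\mathbf r_k\|_2\ge c\min\{1,\ |\epsilon|\alpha^{-1/2}\rho_0^k\}\|\mathbf r_0\|_2$.*

The hypotheses hold for $k\le T\mu/120$ and all sufficiently small $\tau$.

*Proof.* We work in the single mode $\mu$. Here $t=1+2\alpha$, $s=1$, $q\le e^{-60}$, and $|\epsilon|/2\le|c_\epsilon|\le2$. Put
$$\omega=\sqrt{t^2-1},\qquad V=L^{-1}(I-tS)=tI-\omega^2L^{-1},\qquad \mathbf g_j=\omega V^j\mathbf u .$$
Define $\mathbf v_{2j}=\mathbf g_j$, $\mathbf v_{2j+1}=J\mathbf g_j$, and $\mathbf v_{-1}=0$.

*Step 1: the vectors $\mathbf v_j$ are almost orthonormal.* The entries of $\mathbf g_j$ are the first $n$ Taylor coefficients of
$$\frac{\omega}{t-\zeta}\left(\frac{1-t\zeta}{t-\zeta}\right)^j.$$
These are the classical discrete Laguerre functions, which are orthonormal on the unit circle. In particular, $\|\mathbf g_j\|_2\le1$.

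On the circle $|\zeta|=1+\alpha$, we have $|1-t\zeta|/|t-\zeta|\le3+2\alpha\le4$, and the mean of $\omega^2/|t-\zeta|^2$ is at most $2$. By Parseval's identity, for $j\le k$ the coefficients of index at least $\lfloor n/2\rfloor$ have $\ell^2$ norm at most
$$\eta:=\sqrt2\,4^k(1+\alpha)^{-\lfloor n/2\rfloor}\le\sqrt2\,4^ke^{-\alpha n/6}\le10^{-3}/k .$$
Hence $|\mathbf g_i^\top\mathbf g_j-\delta_{ij}|\le\eta^2$ and $|\mathbf g_i^\top J\mathbf g_j|\le2\eta$ for $i,j\le k$.

For the end entries we have
$$\mathbf e_1^\top\mathbf g_j=\omega t^{-j-1},\qquad \mathbf e_n^\top\mathbf g_0=\omega q,\qquad \mathbf e_n^\top\mathbf g_{j+1}=t\,\mathbf e_n^\top\mathbf g_j-\omega\,\mathbf g_0^\top J\mathbf g_j .$$
Thus $|\mathbf e_n^\top\mathbf g_j|\le\omega t^j(q+2j\eta)\le\omega$ for $j\le k$. So the first and last entries of $\mathbf v_0,\dots,\mathbf v_k$ are at most $\omega$ in modulus.

Let $\mathbf z=\mathbf e_n+\sqrt t\,\mathbf e_1$. Then $2\le\|\mathbf z\|_2^2\le3$, and
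$$\Big(\sum_{j=0}^k|\mathbf z^\top\mathbf v_j|^2\Big)^{1/2}\le\sqrt{k+1}\,(1+\sqrt t)\,\omega<\tfrac14 .$$
The Gram matrix of $\mathbf z,\mathbf v_0,\dots,\mathbf v_k$ is therefore at least $\frac12I$.

*Step 2: the action of $Z_\epsilon$.* Direct multiplication gives
$$(1+t)F=(I+V)J=J(I+V^\top),\qquad V^\top\mathbf g_0=qJ\mathbf g_0,\qquad VV^\top=I-\mathbf g_0\mathbf g_0^\top.$$
Reversing the last identity gives $V^\top V=I-J\mathbf g_0\mathbf g_0^\top J$. Consequently,
$$(1+t)F\mathbf v_j=\mathbf v_{j-1}+\mathbf v_{j+1}+\theta_j\mathbf v_0,$$
where $\theta_0=q$, $\theta_{2j+1}=0$, and $\theta_{2j}=-\mathbf g_0^\top J\mathbf g_{j-1}$ for $j\ge1$. In particular $|\theta_j|\le1$, and $|\mathbf e_n^\top Z_0\mathbf v_j|\le\frac52\omega$ for $j<k$. Since $\mathbf u=\mathbf v_0/\omega$, formula (2.2) yields
$$Z_\epsilon\mathbf v_j=\mathbf v_j+\frac{i}{1+t}(\mathbf v_{j-1}+\mathbf v_{j+1})+\xi_j\mathbf v_0,\qquad|\xi_j|\le6,\quad 0\le j<k.\tag{3.1}$$

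With $\sigma=1+i/\sqrt t$, (2.1) gives $Z_0\mathbf z=\sigma\mathbf z-2i\alpha\mathbf u$. Thus
$$Z_\epsilon\mathbf z=\sigma\mathbf z+\frac\chi\omega\mathbf v_0,\qquad \chi=c_\epsilon(\sigma-2i\alpha q)-2i\alpha.\tag{3.2}$$
Note that $|\chi|\ge|\operatorname{Re}\chi|=|c_\epsilon|\ge|\epsilon|/2$.

*Step 3: a dual functional.* Define a linear functional $\Psi$ on the span of $\mathbf z,\mathbf v_0,\dots,\mathbf v_k$ by
$$\Psi(\mathbf z)=-\frac{\chi}{\omega\sigma},\qquad\Psi(\mathbf v_0)=1,\qquad\Psi(\mathbf v_{j+1})=i(1+t)\left(\Psi(\mathbf v_j)+\xi_j\right)-\Psi(\mathbf v_{j-1}).$$
By (3.1) and (3.2), $\Psi$ vanishes on $Z_\epsilon\mathbf z$ and on $Z_\epsilon\mathbf v_j$ for $j<k$. For every polynomial $p$ of degree at most $k$ with $p(0)=1$, it follows that
$$\Psi(p(Z_\epsilon)\mathbf v_0)=1,\qquad\Psi(p(Z_\epsilon)\mathbf z)=\Psi(\mathbf z).$$

The numbers $a_j=|\Psi(\mathbf v_j)|+6$ satisfy $a_{-1}=6$, $a_0=7$, and $a_{j+1}\le2(1+\alpha)a_j+a_{j-1}$. By induction,
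$$a_j\le15\left((1+\sqrt2)(1+\alpha)\right)^j.$$
Since $\alpha k\le1$, we get $\sum_{j\le k}|\Psi(\mathbf v_j)|^2\le C\rho_0^{-2k}$. The Gram bound from Step 1 now gives
$$\|p(Z_\epsilon)\mathbf v_0\|_2\ge c\rho_0^k,\qquad\|p(Z_\epsilon)\mathbf z\|_2\ge\frac{c\,|\Psi(\mathbf z)|}{|\Psi(\mathbf z)|+\rho_0^{-k}}.$$
Finally, $\|\mathbf v_0\|_\star^2\le3\omega^2\ell\le7$ and $|\Psi(\mathbf z)|\ge c|\epsilon|\alpha^{-1/2}$. The initial residuals $\mathbf v_0$ and $\mathbf z$ prove (i) and (ii), respectively. ∎

Let $E_k(n,\epsilon)$ be the supremum of $\|\mathbf r_k\|_2/\|\mathbf r_0\|_2$ for standard GMRES, taken over all initial guesses and all problems with $M_m=I$ and $\Lambda\le2$.

**Corollary 3.2.** *For $\epsilon\in[-1,1]$ and $1\le k\le\sqrt n/250$,*
$$c\min\left\{1,\ k^{-1/2}(1+|\epsilon|\sqrt n)\,\rho_0^k\right\}\le E_k(n,\epsilon)\le Ck^4(1+|\epsilon|\sqrt n)\,\rho_0^k\,e^{4k\sqrt{|\epsilon|}}.$$
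*Given a sequence $\epsilon_n\in[-1,1]$, there are constants $C'$ and $\rho<1$ with $E_k(n,\epsilon_n)\le C'\rho^k$ for all $k$ and $n$ if and only if $\epsilon_n=\mathcal O(n^{-1/2})$.*

*Proof.* The upper bound is Corollary 2.7(ii). For the lower bound, apply both parts of Theorem 3.1 with $m=1$ and $\alpha=60k/n$. This problem has $\Lambda\le2$.

If $\epsilon_n\sqrt n$ is bounded, Corollary 2.7(i) provides $C'$ and $\rho$. If it is unbounded, then $\limsup_nE_k(n,\epsilon_n)\ge c$ for every fixed $k$, so no such constants exist. ∎

These estimates determine the worst-case number of iterations needed for a Euclidean tolerance $\mathrm{tol}<c$. Put
$$X=\log\frac{1+|\epsilon|\sqrt n}{\mathrm{tol}},$$
and suppose that $X\to\infty$ and $X=o(\sqrt n)$. By Corollaries 2.7(i) and 3.2, the number of iterations has exact order $X$. If also $\epsilon\to0$, it equals $(1+o(1))X/\log(1+\sqrt2)$.

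It remains to show that the dependence on $\Lambda$ is sharp. We use Carleman's growth estimate (see [5, Appendix G] and [7, Section 8.1]) in the following form. Let $U\ge0$ be continuous and subharmonic in $\mathbb C$. Suppose that $U$ vanishes somewhere on each circle $|\lambda|=r$ with $r_1\le r\le r_2/2$. Let $\theta(r)$ be the angular length of the longest arc of that circle on which $U>0$. Then
$$U(0)\le C\max_{|\lambda|=r_2}U\cdot\exp\left(-\pi\int_{r_1}^{r_2/2}\frac{dr}{r\,\theta(r)}\right).\tag{3.3}$$

**Theorem 3.3.** *Let $n,k\ge1$, $\epsilon\in(0,1]$, and $C\le\Lambda_0\le1/(1-\epsilon)$, where $1/0=\infty$. There is a problem with $M_m=I$, $K_m\succ0$, and $\Lambda\le\Lambda_0$ for which some $\mathbf r_0\ne0$ gives*
$$\|\mathbf r_k\|\ge\tfrac12\exp\left(-Ck\Lambda_0^{-2/3}\right)\|\mathbf r_0\|.$$
*This holds for either version of GMRES, in its own norm.*

*Proof.* First take $\alpha=0$ and $\mu>0$ in (2.2), so that $F=J$. With $z=\lambda-1$, we have $\phi(\lambda)=\lambda(qz+i/t)/(z^2+1)$. With $Y=1/(1-\epsilon q)$, the eigenvalue equation $\epsilon\phi=1$ becomes
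$$z^2/Y-\epsilon(q+i/t)z+1-i\epsilon/t=0 .$$
Since $1-1/Y=\epsilon q\le\epsilon/t\le1$, we have $\epsilon(q+i/t)=1+i+\mathcal O(1/Y)$. For $Y$ above an absolute constant $Y_0$, the larger root therefore gives an eigenvalue
$$\lambda(Y)=(1+i)Y+\mathcal O(1)$$
that depends continuously on $Y$. Let $\Gamma$ be the curve it traces for $Y_0\le Y\le\Lambda_0/2$. All these values of $Y$ are attained by some $\mu>0$.

Let $p$ be a real polynomial of degree at most $k$ with $p(0)=1$, and put $U=\log^+(|p|/\max_\Gamma|p|)$. Then $U$ vanishes on $\Gamma$ and on its conjugate. Hence $\theta(r)\le3\pi/2+C/r$ for $r_1\le r\le\Lambda_0/2$, where $r_1$ is an absolute constant.

For large $\Lambda_0$, the curve $\Gamma$ lies in $|\lambda|\le\Lambda_0$ and has diameter at least $\Lambda_0/2$. Its capacity is then at least $\Lambda_0/8$, so the Bernstein–Walsh inequality gives $U\le Ck$ on $|\lambda|=\Lambda_0$. By (3.3), $U(0)\le Ck\Lambda_0^{-2/3}$. In other words,
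$$\max_\Gamma|p|\ge\exp\left(-Ck\Lambda_0^{-2/3}\right).$$

Polynomials of degree at most $k$ form a finite-dimensional space, and eigenvalues depend continuously on $\alpha$. We can therefore choose finitely many $\mu_l>0$, then a small $\alpha>0$, and eigenvalues $\lambda_l$ of $Z_\epsilon(\mu_l)$, such that $\Lambda\le\Lambda_0$ and
$$\max_l|p(\lambda_l)|\ge\tfrac12\max_\Gamma|p|\qquad\text{for all such }p .$$
Take $K_m=\operatorname{diag}(\mu_l)$. As for normal matrices [6], the minimax theorem provides weights $w_l\ge0$ with sum one for which
$$\min_p\sum_lw_l|p(\lambda_l)|^2=\min_p\max_l|p(\lambda_l)|^2 .$$
Choose $\mathbf r_0$ so that its $l$-th mode is an eigenvector for $\lambda_l$, scaled to have norm $\sqrt{w_l}$. The claim follows from Lemma 2.1. ∎

## 4. Conclusions

The convergence factor of GMRES with the preconditioner $\mathcal P_\epsilon$ is independent of the mesh and of the regularization parameter on the whole range $\epsilon\in[-1,1]$, provided $\Lambda$ is bounded. This proviso is necessary, and it holds for the standard Dirichlet problem. The limiting factor $\sqrt2-1$, the exponent in $\Lambda^{-2/3}$, and the dependence of the Euclidean prefactor on $\epsilon\sqrt n$ are all sharp.

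The condition $\epsilon=\mathcal O(\sqrt\tau)$ is thus exactly what a uniform Euclidean bound requires. Violating it costs $\mathcal O(\log(|\epsilon|\sqrt n))$ further iterations, and a weighted inner product removes this cost. Weighted GMRES is itself a standard tool [4]; the particular weight is what makes the bound uniform here.

We have not optimized the absolute constants, and we have not determined the exact best factor for a fixed nonzero $\epsilon$. The analysis assumes exact arithmetic and exact spatial solves. Extensions to nonsymmetric stiffness matrices and to the Crank–Nicolson scheme are not treated.
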